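\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\renewcommand{\emph}[1]{{\bfseries\itshape{#1}}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pai}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rolling polytopes in higher dimensions]{Discrete Nonholonomic Rolling of
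Convex Polytopes in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex polytope that rolls over its ridges on a hyperplane is a discrete
nonholonomic system. Its reachable set is well understood in dimension three, and
here we study it in every dimension $d\geq 4$. We find all the polytopes whose
vertices do not reach a dense subset of the hyperplane. They are the boxes with
commensurable sides, a simplex and a family of prisms in dimension four, and a
bipyramid and a family of prisms in dimension five. For $d\geq 6$, we prove that
every polytope other than a box can be rolled arbitrarily close to any position
and orientation. For $d=4,5$, the exceptions to this property have only finitely
many normal fans. We also show that random rolling is transient for all $d\geq4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

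In \cite{He1}, Hegyv\'ari considered a convex polyhedron that lies on a plane and
is rolled repeatedly over the edges of its bottom face. The points that its
vertices can touch form the trace of the polyhedron. For a cube the trace is a
square lattice, but for other shapes it may be dense, and the problem is to tell
which case occurs. Hegyv\'ari solved it for the regular polyhedra and for boxes,
and Hegyv\'ari and Wintsche \cite{HW} treated the Archimedean solids.

The same motion appears in robotic manipulation, as a discrete counterpart of the
rolling ball. Bicchi, Chitour and Marigo \cite{BCM} regarded it as a discrete
nonholonomic system, and used its holonomy group to describe when the reachable
set is dense, discrete or of mixed type. In particular, all positions and
orientations can be approached exactly when the angle defect at some vertex is an
irrational multiple of $\pi$. Rolling on a prescribed tessellation is studied in
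\cite{Ba}. More recently, Moore and Pach \cite{MP} answered a question of
Hegyv\'ari \cite{He2}: if the trace is dense, then so is, almost surely, the set
of points touched during a random sequence of rolls.

All these results concern polytopes of dimension $d=3$. As far as we know, the
same questions have not been answered for any $d\geq 4$. The arguments for $d=3$
rely on the commutativity of plane rotations, which makes the set of reachable
orientations a function of the angle defects. In higher dimensions the rotations
no longer commute, and the defects alone say much less. The closest result that we
know is a theorem of Lange \cite{La}: for $d\geq4$, the boundary of a convex
polytope is never a flat orbifold. A discrete trace is a weaker requirement, as
the cube shows. The finite groups generated by plane rotations are classified in
\cite{LM}, but that classification does not say which of them come from polytopes,
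and we will not use it.

In this paper we classify the polytopes with non-dense trace in all dimensions
$d\geq4$ (Theorem \ref{t:trace}). Apart from boxes, they exist only for $d=4$ and
$d=5$. We also prove that, for $d\geq 6$, every polytope other than a box can
approach all positions and orientations (Theorem \ref{t:control}). Thus, in these
dimensions no arithmetic condition on the angles is needed. For $d=4,5$ the same
holds outside a finite set of normal fans, which we do not enumerate completely.
Both statements contrast with the case $d=3$, where, for instance, every
tetrahedron with congruent faces has a discrete trace. Finally, the theorem of
Moore and Pach fails for every polytope of dimension $d\geq4$ with dense trace
(Theorem \ref{t:random}).

The method is to read the rolling as parallel transport along the edges of the
normal fan, and to study one three-dimensional cell of the fan at a time. We pass
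to the metric on the boundary of the polar cell, as Hodgson and Rivin \cite{HR} do
for hyperbolic polyhedra. If the holonomy is finite, this surface is a branched
covering of a Platonic quotient of the sphere, as in Klein's treatment of
differential equations with finite monodromy. Convexity bounds the degree of the
covering, and only four cells survive in the crystallographic case.

Section \ref{s:prelim} introduces the rolling groupoid and the normal complex, and
states the classical theorems that we need. Section \ref{s:main} contains the main
results. In Section \ref{s:examples} we examine the exceptional polytopes:
\begin{itemize}
\item[-] the standard simplex of $\R^4$, which rolls on the lattice $\Z^3$;
\item[-] a bipyramid in $\R^5$, whose footprints are alcoves of type
$\widetilde D_4$;
\item[-] boxes and two families of prisms, whose trace is discrete for suitable
heights;
\item[-] a prism in $\R^4$ with icosahedral holonomy, which has finitely many
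orientations and a dense trace.
\end{itemize}
The last section collects some remaining questions.

\section{Rolling Polytopes}\label{s:prelim}

\subsection{The rolling groupoid}

Let $P\subset\R^d$ be a convex polytope of dimension $d$, and put $n=d-1$. Its
faces of dimensions $d-1$ and $d-2$ are the \emph{facets} and the \emph{ridges}.
We write $\nu_F$ for the outer unit normal of a facet $F$, and we orient the
facets as parts of $\partial P$. A \emph{box} is an orthogonal product of
segments.

If two facets $F$ and $F'$ share a ridge, the rotation about this ridge that takes
$\nu_{F'}$ to $\nu_F$ restricts to an isometry
\[
\tau_{FF'}:\aff F'\longrightarrow\aff F .
\]
The isometries between affine hulls of facets form a groupoid over the set of
facets, and the $\tau_{FF'}$ are the arrows allowed by the rolling constraint.
They generate the \emph{rolling groupoid} of $P$.

Fix a facet $F_0$ and identify $\aff F_0$ with the floor $\R^n$. A
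\emph{position} is a pair $(F,g)$, where $g:\aff F\to\R^n$ is an
orientation-preserving isometry. Its \emph{footprint} is $g(F)$. A \emph{roll}
replaces $(F,g)$ by $(F',g\circ\tau_{FF'})$, and a position is \emph{reachable} if
it is obtained from $(F_0,\mathrm{id})$ by finitely many rolls.

\begin{definition}
The \emph{rolling group} $\Gamma\subset SE(n)$ is the isotropy group of the
rolling groupoid at $F_0$, and $\Lambda\subset SO(n)$ is the group of its linear
parts. The \emph{trace} $\Tr(P)$ is the set of vertices of all reachable
footprints. We call $P$ \emph{controllable} if $\Gamma$ is dense in $SE(n)$.
\end{definition}

Choose one reachable position $(F,g_F)$ for each facet. Then the reachable
positions are exactly the $(F,\gamma g_F)$, with $\gamma\in\Gamma$. Hence $\Tr(P)$
is a finite union of $\Gamma$-orbits, and $P$ is controllable if and only if the
reachable positions are dense in the set of all positions. A different choice of
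$F_0$ changes $\Gamma$ and $\Tr(P)$ only by an isometry.

\subsection{The normal complex}

The normal fan of $P$ cuts the unit sphere $S^n$ into convex spherical polytopes,
each contained in an open hemisphere. They are the cells of the \emph{normal
complex} $\Sigma$. Its $k$-cells are dual to the faces of $P$ of codimension
$k+1$, and its vertices are the normals $\nu_F$.

The \emph{exterior angle} of a polytope at a ridge is $\pi$ minus the dihedral
angle. The lengths of the edges of $\Sigma$ are the exterior angles of $P$.
Similarly, the angles at $\nu_F$ of the $2$-cells are the exterior angles of $F$.
If an edge $e$ is dual to a ridge $R$, the dihedral angles along $e$ of the
$3$-cells are the exterior angles of $R$.

The direction space of $\aff F$ is $T_{\nu_F}S^n$, and the linear part of
$\tau_{FF'}$ is the parallel transport of $S^n$ along the edge from $\nu_{F'}$ to
$\nu_F$. Thus, $\Lambda$ is the holonomy group of the $1$-skeleton of $\Sigma$.

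Let $v$ be a vertex of a cell $C$, and let $T_vC$ be the tangent space at $v$ of
the great sphere spanned by $C$. The closed edge paths in $C$ define a group
\[
\Lambda_C\subset SO(T_vC),
\]
which we let act trivially on $(T_vC)^\perp$. It is conjugate to a subgroup of
$\Lambda$, and parallel transport identifies the groups at different vertices of
$C$. For a $2$-cell $f$, the group $\Lambda_f$ is generated by the rotation
through the area $|f|\in(0,2\pi)$. This area is the angle defect of $\partial P$
at the dual face.

\subsection{Some classical results}

We will use the following theorems.

\begin{itemize}
\item[(A)] (Cauchy, Alexandrov; see \cite[Chapter 3]{Al}.) Two convex
$3$-polytopes in $S^3$ with isometric boundaries are congruent. Two convex
$4$-polytopes in $S^4$ that are assembled in the same way from congruent facets
are congruent.

\item[(B)] (Bieberbach; see \cite[Section 5.4]{Ra}.) A discrete group of
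isometries of $\R^n$ acts cocompactly on some invariant affine subspace. If this
subspace is $\R^n$, the group is \emph{crystallographic}, that is, its
translations form a lattice of rank $n$ and of finite index.

\item[(C)] (Coxeter \cite{Co}.) A Euclidean convex polytope without obtuse
dihedral angles is an orthogonal product of simplices, and the outer normals of
any two of its facets have non-positive inner product. If all its dihedral angles
are $\pi/2$ or $\pi/3$, the reflections in its facets generate a discrete group,
and the factors are segments or alcoves of types $\widetilde A_m$,
$\widetilde D_m$, $\widetilde E_m$.
\end{itemize}

Recall also that the closed irreducible subgroups of $SO(3)$ are $SO(3)$ and the
conjugates of the tetrahedral, octahedral and icosahedral groups
$\mathbf T\subset\mathbf O$ and $\mathbf I$.

\section{Reachable Sets in Dimension at Least Four}\label{s:main}

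Throughout this section $d\geq4$, so that $n\geq3$.

\subsection{Irreducibility of the holonomy}

\begin{lemma}\label{l:irr}
If $C$ is a cell of dimension at least $3$, then $\Lambda_C$ acts irreducibly on
$T_vC$. In particular, $\Lambda$ acts irreducibly on $\R^n$.
\end{lemma}

\begin{proof}
Suppose first that $\dim C=3$ and that $\Lambda_C$ is reducible. Then there is an
invariant line $\ell$, which extends by parallel transport to all the vertices of
$C$. For each face $f$, the rotation through $|f|$ about the normal of $f$
preserves $\ell$. So either $\ell$ is normal to $f$, or $\ell$ is tangent to $f$
and $|f|=\pi$.

Two adjacent faces cannot both be normal to $\ell$, so some face $f$ is of the
second kind. An edge of $f$ is perpendicular to $\ell$ if the face across it is of
the first kind, and parallel to $\ell$ otherwise. Therefore all the angles of $f$
are right angles. If $f$ has $k\geq3$ sides, then $|f|=(4-k)\pi/2<\pi$, a
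contradiction.

Now let $\dim C\geq4$, and take two facets $C_1,C_2$ of $C$ through $v$. Let
$V\subset T_vC$ be an invariant subspace. By induction, $\Lambda_{C_i}$ is
irreducible on $T_vC_i$, and it is trivial on the orthogonal complement. Hence
$T_vC_i$ lies in $V$ or in $V^\perp$. Since $T_vC_1$ and $T_vC_2$ meet
nontrivially and span $T_vC$, we have $V=T_vC$ or $V=0$. For the last statement,
take $\dim C=n$.
\end{proof}

Let $y=g(x)$ be a vertex of a reachable footprint. The closed sequences of rolls
through facets that contain $x$ give a subgroup $\Gamma_y\subset\Gamma$ which
fixes $y$. Its linear part is conjugate to the group of the $n$-cell dual to $x$,
so it has no nonzero fixed vector. Thus, $y$ is the only fixed point of
$\Gamma_y$. Since $\Tr(P)$ has more than one point, $\Gamma$ has no fixed point.

\begin{proposition}\label{p:dich}
Exactly one of the following statements holds:
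\begin{enumerate}
\item The closure of $\Gamma$ contains all translations, and $\Tr(P)$ is dense.
\item $\Gamma$ is crystallographic, and $\Tr(P)$ lies in a translate of a lattice.
\end{enumerate}
In case {\rm(ii)}, the differences of points of $\Tr(P)$ lie in the rational span
$L_\Q$ of the translation lattice $L$ of $\Gamma$.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the closure of $\Gamma$, viewed as a space
of affine vector fields, and suppose that $\mathfrak g\neq0$. The constant fields
in $\mathfrak g$ form a $\Lambda$-invariant subspace. If it is $\R^n$, then (i)
holds. Otherwise it is zero, and we may choose a basis $X_1,\dots,X_r$ of
$\mathfrak g$ whose linear parts are orthonormal in $\so(n)$. The function
\[
q(x)=\sum_i|X_i(x)|^2
\]
is then $\Gamma$-invariant. The common kernel of the linear parts is a proper
$\Lambda$-invariant subspace, so it is zero. Hence $q$ is a strictly convex
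quadratic function, and its minimum point is fixed by $\Gamma$. This is
impossible.

Suppose now that $\mathfrak g=0$. The invariant subspace in (B) is not a point,
and its direction is $\Lambda$-invariant. So it is $\R^n$, and $\Gamma$ is
crystallographic. The affine action of $\Gamma$ on the $\Q$-vector space
$\R^n/L_\Q$ factors through the finite group $\Lambda$. Averaging an orbit, we
obtain a fixed class $z$. If $y\in\Tr(P)$, the class $y-z$ is fixed by the linear
parts of the elements of $\Gamma_y$. Their average is the zero matrix, and so
$y\equiv z \pmod{L_\Q}$. Since $\Tr(P)$ is a finite union of cosets of $L$, it
lies in a translate of a lattice.
\end{proof}

\subsection{Three-dimensional cells with finite holonomy}

Let $C$ be a $3$-cell, and let $C^*$ be its polar polytope in the great sphere
$S^3$ spanned by $C$. The surface $\partial C^*$ has curvature $1$ away from its
vertices, and the total angle at the vertex dual to a face $f$ is $2\pi-|f|$. By
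the Gauss--Bonnet formula, its area is
\begin{equation}\label{e:area}
\sigma=4\pi-\sum_f|f| .
\end{equation}

\begin{lemma}\label{l:cover}
Let $\Lambda_C$ be contained in a finite group $G\subset SO(3)$. Then there is a
branched covering $\partial C^*\to S^2/G$ of degree $|G|\sigma/4\pi$, which is a
local isometry outside the fibres over the cone points. The vertex dual to $f$
lies over the cone point given by the normal of $f$.

Moreover, up to congruence there are only finitely many $3$-cells with finite
$\Lambda_C$.
\end{lemma}

\begin{proof}
The face of $C^*$ dual to a vertex $v$ is a polygon in the unit sphere of $T_vC$.
Its vertices are the outer normals of the faces of $C$ through $v$. Parallel
transport along an edge of $C$ is the map that unfolds the two dual faces about
their common side. Hence the developing map of $\partial C^*$ minus its vertices
has holonomy $\Lambda_C$, and it descends to a map onto $S^2/G$. The holonomy
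around the vertex dual to $f$ is a nontrivial rotation about the normal of $f$, so
this vertex lies over a cone point. The degree is the ratio of the areas.

By Lemma \ref{l:irr}, we may take $G=\mathbf O$ or $G=\mathbf I$. The degree is
then less than $60$, and the covering is branched only over the three cone points.
There are finitely many such coverings. Each of them determines the metric of
$\partial C^*$ and therefore, by (A), the cell $C$.
\end{proof}

\begin{definition}
A $3$-cell $C$ is \emph{octahedral} if $\Lambda_C$ is conjugate to a subgroup of
$\mathbf O$, and \emph{icosahedral} if $\Lambda_C$ is conjugate to $\mathbf I$.
\end{definition}

A plane rotation of order $5$ has irrational trace as a matrix, so it cannot
preserve a lattice. Thus, if $\Gamma$ is crystallographic, every $3$-cell is
octahedral.

To describe the octahedral cells we need three polytopes. With
$\one=(1,\dots,1)$, put
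\begin{align*}
\Theta&=\conv\{(0,0,0),(2,0,0),(1,1,1),(1,1,-1)\}\subset\R^3,\\
\Delta&=\conv\{0,e_1,e_2,e_3,e_4\}\subset\R^4,\\
B&=\conv\{0,e_1,\dots,e_5,\tfrac25\one\}\subset\R^5 .
\end{align*}
The simplices $\Theta$ and $\Delta$ are alcoves of types $\widetilde A_3$ and
$\widetilde D_4$. The bipyramid $B$ has ten facets, all congruent to $\Delta$,
with outer normals $-e_i$ and $-e_i+\frac25\one$.

Let $\Pi$ be the $3$-cell dual to the edge $[e_4,e_5]$ of $B$. Its vertices are
the six normals with $i\leq3$. Computing inner products, we see that $\Pi$ is a
triangular prism with the following data:
\begin{itemize}
\item[-] its two ends have all their sides and angles equal to $\pi/2$;
\item[-] its lateral faces have all their angles equal to $2\pi/3$;
\item[-] its lateral edges have length $\arccos(3/5)$ and dihedral angle
$\arccos(-1/3)$.
\end{itemize}
In Section \ref{ss:bip} we check directly that $\Tr(B)$ is discrete. So $\Pi$ is
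octahedral.

If $C$ is octahedral, the normal of each face is an axis of $\mathbf O$. We say
that the face has \emph{type} $4$, $3$ or $2$ according to the order of this axis.
Its area is then a positive multiple of $\pi/2$, $2\pi/3$ or $\pi$, respectively.

\begin{lemma}\label{l:tri}
The sides of a triangular face of an octahedral cell have length $\pi/2$ or
$2\pi/3$.
\end{lemma}

\begin{proof}
The exterior angles of a triangular face $f$ are the sides of its polar triangle.
They add up to $2\pi-|f|$, and each is smaller than the sum of the other two. Each
side of $f$, transported to a fixed vertex, is perpendicular to the normal of $f$
and to a second axis of $\mathbf O$. The axes are spanned by $(1,0,0)$,
$(1,1,1)$, $(1,1,0)$ and their signed permutations. Taking cross products, we find
the possible directions of the sides.

For type $4$ there are four lines, spaced by $\pi/4$. In this unit the exterior
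angles are positive integers with sum $6$, $4$ or $2$. The triangle inequalities
leave only $(2,2,2)$, so all the sides are $\pi/2$.

For type $3$ there are six lines, spaced by $\pi/6$. In this unit the sum is $8$
or $4$, and the only solution is $(2,3,3)$. The sides are $2\pi/3,\pi/2,\pi/2$.

For type $2$, with normal $(1,1,0)$, the lines are spanned by $(0,0,1)$,
$(1,-1,0)$, $(1,-1,\pm1)$ and $(1,-1,\pm2)$. They make the angles
\[
0,\quad \pi/2,\quad \pm\beta,\quad \pm(\pi/2-\beta),\qquad
\beta=\arccos(1/\sqrt3),
\]
with the first one. The exterior angles add up to $\pi$, so they are the gaps
between three of these lines, and they are all acute. The six lines form three
perpendicular pairs, and we must take one line from each pair. Of the eight
choices, only $\{0,\pm\beta\}$ and $\{\pi/2,\pm(\pi/2-\beta)\}$ have acute gaps.
In both cases the gaps are $\beta,\beta,\pi-2\beta$. The angles of $f$ then have
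cosines $-1/\sqrt3,-1/\sqrt3,-1/3$, and the law of cosines gives the sides
$2\pi/3,2\pi/3,\pi/2$.
\end{proof}

\begin{proposition}\label{p:cells}
An octahedral cell is congruent to $\Pi$, or it is a tetrahedron whose vertices
are unit simple roots of type $4A_1$, $A_3+A_1$ or $D_4$.
\end{proposition}

\begin{proof}
Let $C$ have $p$, $q$ and $r$ faces of types $4$, $3$ and $2$. The covering of
Lemma \ref{l:cover} has degree $6\sigma/\pi$. The cone points of $S^2/\mathbf O$
have angles $\pi/2$, $2\pi/3$ and $\pi$. Adding the local degrees of the vertices
over the first two of them, we obtain
\[
\sum_{\text{type }4}(2\pi-|f|)\leq3\sigma,\qquad
\sum_{\text{type }3}(2\pi-|f|)\leq4\sigma .
\]
Substituting \eqref{e:area} and the lower bounds for the areas, we deduce that
\begin{equation}\label{e:count}
3p+2q+3r\leq12,\qquad p+2q+2r\leq8 .
\end{equation}

Suppose that $m=p+q+r\geq5$. Then \eqref{e:count} gives $q\geq3m-12$ and
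$p\geq2m-8$. This forces $m=5$, $p=2$ and $q=3$. Equality holds in
\eqref{e:count}, so the areas are $\pi/2,\pi/2,2\pi/3,2\pi/3,2\pi/3$. The covering
has degree $6$, and its local degrees over the three cone points are
\[
(3,3),\qquad(2,2,2),\qquad(2,2,2).
\]
Its monodromy is a transitive action on six points of the group
$\langle a,b,c\mid a^3=b^2=c^2=abc=1\rangle$, which has order $6$. So it is the
regular action, and the covering is unique. By (A), there is at most one
octahedral cell with $m\geq5$, and $\Pi$ is one.

It remains to consider a tetrahedron, with vertices $v_1,\dots,v_4$. By Lemma
\ref{l:tri}, $\pai{v_i}{v_j}\in\{0,-1/2\}$ for $i\neq j$. As the $v_i$ are
independent, they are simple roots of one of the three types in the statement, or
of type $A_2+2A_1$, $2A_2$ or $A_4$. We exclude the last three.

For $A_2+2A_1$, two faces of area $\pi/2$ meet at the angle $2\pi/3$. They have
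type $4$, but distinct axes of order $4$ are perpendicular. For $2A_2$, two faces
of area $2\pi/3$ meet at an angle with cosine $-1/2$. For $A_4$, numbered along
the diagram, the faces $v_1v_2v_4$ and $v_1v_3v_4$ have area $2\pi/3$. The cosine
of their dihedral angle is
\[
\frac{\pai{v_2+\frac12v_1}{v_3+\frac12v_4}}{3/4}=-\frac23 .
\]
In these two cases the faces have type $3$, but distinct axes of order $3$ make an
angle with cosine $\pm1/3$.
\end{proof}

\subsection{Polytopes with octahedral cells}

Next, we assemble the cells of Proposition \ref{p:cells}.

\begin{proposition}\label{p:oct}
If every $3$-cell of $\Sigma$ is octahedral, then $P$ is a box, or it is similar
to one of
\[
\Delta,\qquad \Theta\times[0,t],\qquad \Delta\times[0,t],\qquad B\qquad(t>0).
\]
\end{proposition}

\begin{proof}
Suppose first that all the $3$-cells are tetrahedra. Every edge of $\Sigma$ lies
in a $3$-cell, so the dihedral angles of $P$ are $\pi/2$ or $\pi/3$. By (C), $P$
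is a product of segments and alcoves. Four facets of $P$ span a $3$-cell whenever
they omit at least one facet of each factor. By Proposition \ref{p:cells}, no such
set has a diagram of type $A_2+2A_1$, $2A_2$ or $A_4$.

If $P$ is not a box, it has an alcove factor $Q$ of dimension at least $2$. The
diagram of $Q$ has a proper subdiagram $A_2$. The other factors have total
dimension at most $1$, since otherwise we could extend this subdiagram to
$A_2+2A_1$ or $2A_2$. Moreover, the diagram of $Q$ has no proper subdiagram $A_4$,
so its type is $\widetilde A_2$, $\widetilde A_3$ or $\widetilde D_4$. As
$d\geq4$, we obtain the first three polytopes in the list.

Suppose now that some $3$-cell is congruent to $\Pi$. Call an edge of $\Sigma$
\emph{short} if it has length $\arccos(3/5)$. Let $e$ be a short edge, dual to a
ridge $R$. Every $3$-cell that contains $e$ is a prism with $e$ as a lateral edge.
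So all the exterior angles of $R$ are $\arccos(-1/3)$. Its dihedral angles are
then acute, and $R$ is a simplex by (C). Its $n$ outer unit normals are linearly
dependent and have mutual inner products $-1/3$. Hence $1-(n-1)/3=0$. Thus, $n=4$
and $R$ is a regular tetrahedron.

Let $F$ be a facet that contains $R$. Let $u_0$ be the outer normal of $F$ at $R$,
and let $u_1,\dots,u_4$ be its outer normals at the four facets of $F$ adjacent to
$R$. These vectors are directions of edges of $\Sigma$ at $\nu_F$. For
$1\leq i<j\leq4$, the directions $u_0,u_i,u_j$ span a corner of a prism. Therefore
\[
\pai{u_0}{u_i}=-\tfrac12,\qquad\pai{u_i}{u_j}=0,\qquad
2u_0+u_1+\dots+u_4=0 .
\]
All the angles of the $2$-cells in Proposition \ref{p:cells} are at least $\pi/2$,
so $F$ has no obtuse dihedral angles. By (C), any further normal of $F$ would have
non-positive inner product with $u_0,\dots,u_4$. By the linear relation it would
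be orthogonal to all of them, which is impossible. Hence $F$ is similar to
$\Delta$, and $R$ is its regular facet.

The other four edges at $\nu_F$ have length $\pi/2$. They end at vertices of
prisms, which are again endpoints of short edges. By connectedness, every facet of
$P$ is similar to $\Delta$. The exterior angle of $P$ is $\arccos(3/5)$ at the
regular ridges and $\pi/2$ at the others. A simplex similar to $\Delta$ is
determined by any one of its facets and the half-space in which it lies. So $F$,
together with the side of $F$ on which $P$ lies, determines all the facets of $P$
one after another. Since $B$ has the same description, $P$ is similar to $B$.
\end{proof}

\subsection{Controllability}

We need two lemmas on the growth of the holonomy from a cell to a larger one.

\begin{lemma}\label{l:up}
If $C$ is a cell of dimension at least $3$ and $\Lambda_C$ is dense in
$SO(T_vC)$, then $P$ is controllable.
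\end{lemma}

\begin{proof}
Let $C$ be a facet of a cell $D$, and put $U=T_vC$. By Lemma \ref{l:irr}, there is
$g\in\Lambda_D$ with $gU\neq U$. The Lie algebra of the closure of $\Lambda_D$
contains $\so(U)$ and $\so(gU)$. If $0\neq e\in U\cap gU$, it therefore contains
$e\wedge x$ for all $x\in U+gU=T_vD$. These elements generate $\so(T_vD)$, so
$\Lambda_D$ is dense in $SO(T_vD)$.

Repeating the argument up to an $n$-cell, we see that $\Lambda$ is dense in
$SO(n)$. Then $\Gamma$ is not crystallographic. By Proposition \ref{p:dich} its
closure contains all translations, and so it is $SE(n)$.
\end{proof}

The proof of the second lemma uses a closest-pair argument of the kind that is
classical in the theory of finite linear groups \cite{Bl}.

\begin{lemma}\label{l:ico}
If a $5$-cell $E$ contains an icosahedral $3$-cell $C$, then $\Lambda_E$ is dense
in $SO(T_vE)$.
\end{lemma}

\begin{proof}
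Choose a $4$-cell $D$ with $C\subset D\subset E$, and a vertex $v$ of $C$.
Identify $U=T_vD$ with the quaternions, so that $T_vC$ is the imaginary part. Let
$K\subset SU(2)\times SU(2)$ be the preimage of the closure of $\Lambda_D$, where
$(a,b)$ acts by $x\mapsto axb^{-1}$. It contains $(-1,-1)$ and the diagonal copy
of the binary icosahedral group $\widetilde{\mathbf I}$. Hence each projection of
$K$ is $\widetilde{\mathbf I}$ or $SU(2)$.

Suppose that $K$ meets both factors only in central elements. Then $K$ induces an
isomorphism between its two images in $SO(3)$, which is the identity on
$\mathbf I$. Such an isomorphism is the identity, because the automorphisms of
$SO(3)$ are inner and $\mathbf I$ has trivial centralizer. So $K$ consists of
pairs $(a,\pm a)$, and it preserves the real axis. This contradicts Lemma
\ref{l:irr}.

Thus, $K$ meets one factor in a non-central normal subgroup of the corresponding
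projection. This subgroup is the whole projection, so it contains
$\widetilde{\mathbf I}$, and in particular a quaternion with real part
$\cos(\pi/5)$. Consequently, the closure of $\Lambda_D$ contains an element $g$
that moves every unit vector of $U$ through the angle $\pi/5$, with $g^5=-1$ on
$U$.

Write $T_vE=U\oplus\R w$, with $w$ a unit normal to $U$, and let $G$ be the
closure of $\Lambda_E$. By Lemma \ref{l:irr}, the $G$-orbit of the line $\R w$ has
more than one element. Suppose that it is finite, and let $\theta\in(0,\pi/2]$ be
the least angle between two of its lines. By transitivity, this angle is attained
between $w$ and a unit vector $w'$ spanning a line of the orbit. Since $gw=w$,
\[
0<|gw'-w'|=2\sin\theta\,\sin\frac{\pi}{10}<2\sin\frac\theta2=|w'-w| .
\]
This contradicts the choice of $\theta$.

So the orbit is infinite, and the Lie algebra $\mathfrak g$ of $G$ contains an
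element $X+u\wedge w$, with $X\in\so(U)$ and $0\neq u\in U$. Conjugation by $g^5$
turns it into $X-u\wedge w$, and hence $u\wedge w\in\mathfrak g$. As $\Lambda_D$
is irreducible on $U$, we get $U\wedge w\subset\mathfrak g$. This space generates
$\so(T_vE)$.
\end{proof}

We can now state our first main result.

\begin{theorem}\label{t:control}
Let $P$ be a convex polytope of dimension $d\geq6$. Then the following conditions
are equivalent:
\begin{enumerate}
\item $P$ is controllable.
\item $\Lambda$ is infinite, that is, $P$ can reach infinitely many orientations.
\item $P$ is not a box.
\end{enumerate}
In dimensions $4$ and $5$, the polytopes that are not controllable have only
finitely many normal fans, up to isometry.
\end{theorem}

\begin{proof}
It is clear that (i) implies (ii). For a box, $\Lambda$ consists of signed
permutation matrices, so (ii) implies (iii).

Suppose that $P$ is not controllable, with $d\geq4$ arbitrary. By Lemmas
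\ref{l:irr} and \ref{l:up}, every $3$-cell has a finite group, and so it is
octahedral or icosahedral. If $d\geq6$, every $3$-cell lies in a $5$-cell, and
Lemmas \ref{l:ico} and \ref{l:up} exclude the icosahedral case. Then $P$ is a box
by Proposition \ref{p:oct}. Thus, (iii) implies (i).

Finally, let $d=4$ or $d=5$. By Lemma \ref{l:cover}, the $3$-cells belong to a
fixed finite set of congruence classes. The boundary of a $4$-cell has volume at
most that of $S^3$, by Crofton's formula, so a $4$-cell has a bounded number of
facets. By (A), the $4$-cells also belong to a fixed finite set. In both
dimensions, the volumes of the $n$-cells are therefore bounded below, and their
number is bounded. There are finitely many ways of joining them face to face, and
each way determines $\Sigma$ up to isometry.
\end{proof}

\begin{remark}
The proof gives a test valid for all $d\geq4$. If some angle defect of $P$ is not
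an integer multiple of one of $2\pi/5$, $\pi/2$, $2\pi/3$, then $P$ is
controllable. Indeed, a $3$-cell that contains the corresponding $2$-cell is
neither octahedral nor icosahedral.
\end{remark}

\subsection{Polytopes with discrete trace}

For the trace, the classification is explicit in every dimension.

\begin{theorem}\label{t:trace}
Let $P$ be a convex polytope of dimension $d\geq4$. Then the following conditions
are equivalent:
\begin{enumerate}
\item $\Tr(P)$ is not dense in $\R^{d-1}$.
\item $\Tr(P)$ lies in a translate of a lattice.
\item $P$ is similar to one of the following polytopes:
\begin{itemize}
\item[-] a box with integer sides;
\item[-] $\Delta$, or $\Theta\times[0,t]$ with $t\in\sqrt2\,\Q$, when $d=4$;
\item[-] $B$, or $\Delta\times[0,t]$ with $t\in\Q$, when $d=5$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Proposition \ref{p:dich}.

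(ii) $\Rightarrow$ (iii) The group $\Gamma$ is crystallographic, so all the
$3$-cells are octahedral and Proposition \ref{p:oct} applies. It remains to find
the heights of the prisms.

Let $P=Q\times[0,t]$ rest on its base $Q\subset\R^n$. If we roll it over a facet
of $Q$ with outer unit normal $u$, the new footprint has the edge vector $tu$. By
Proposition \ref{p:dich}, $tu$ and the edge vectors of $Q$ lie in $L_\Q$, which
has dimension $n$ over $\Q$.

If $Q$ is a box with sides $a_1,\dots,a_n$, then $L_\Q=\bigoplus_i\Q\,a_ie_i$.
Taking $u=e_i$, we get $t/a_i\in\Q$ for all $i$. If $Q$ is $\Theta$ or $\Delta$,
then $L_\Q=\Q^n$. Taking $u=(1,1,0)/\sqrt2$ or $u=-e_1$, we get $t\in\sqrt2\,\Q$
or $t\in\Q$, respectively.

(iii) $\Rightarrow$ (i) This is verified directly in Sections \ref{ss:simplex},
\ref{ss:bip} and \ref{ss:prisms}.
\end{proof}

\subsection{Random rolling}

Fix weights $w_{FF'}=w_{F'F}>0$ on the pairs of adjacent facets, and put
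$w_F=\sum_{F'}w_{FF'}$. At each step we roll from the current facet $F$ to $F'$
with probability $p_{FF'}=w_{FF'}/w_F$. Equal weights give the process of
\cite{He2}. Let $(F_k,g_k)$ be the position after $k$ steps.

Transience is what the classical theory of random walks on motion groups
\cite{GKR} leads one to expect, and we give a direct proof. It uses a martingale
centre, as in \cite{MP}, and the Lyapunov function method of \cite{PPS}.

\begin{theorem}\label{t:random}
If $d\geq4$, the footprints $g_k(F_k)$ tend to infinity almost surely. In
particular, the set of points touched by the vertices is almost surely locally
finite.
\end{theorem}

\begin{proof}
Choose points $c_F\in\aff F$ that minimize the non-negative quadratic function
\[
\sum_{F,F'}w_{FF'}\,|\tau_{FF'}(c_{F'})-c_F|^2 .
\]
The minimum is positive, since $\Gamma$ has no fixed point. At the minimum,
$c_F=\sum_{F'}p_{FF'}\tau_{FF'}(c_{F'})$. So $M_k=g_k(c_{F_k})$ is a martingale
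with bounded increments, at bounded distance from the footprint.

Let $\Xi_F$ be the covariance of one step from $F$, a symmetric operator on
$T_{\nu_F}S^n$. On fields of symmetric operators, define
\[
(\mathcal A\Xi)_F=\sum_{F'}p_{FF'}\,(\tau_{FF'})_*\Xi_{F'} .
\]
This is a self-adjoint contraction for the inner product
$\sum_Fw_F\tr(\Xi_F\Xi'_F)$, and its fixed vectors are the parallel fields. By
Lemma \ref{l:irr}, these are the constant multiples of the identity. Hence
$\frac1m\sum_{j<m}\mathcal A^j\Xi$ converges to a positive multiple of the
identity.

Given the past, the covariance $K$ of $Y=M_{k+m}-M_k$ is the image under $g_k$ of
$\sum_{j<m}(\mathcal A^j\Xi)_{F_k}$. We may therefore fix $m$ and $\lambda>0$ such
that the eigenvalues of $K$ always lie in $[\lambda,\frac{11}{10}\lambda]$. For
$\varphi(x)=|x|^{-1/2}$, Taylor's formula gives
\[
\mathbb E\,\varphi(x+Y)-\varphi(x)=\frac{1}{4|x|^{5/2}}
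\left(\frac52\,\frac{\pai{Kx}{x}}{|x|^2}-\tr K\right)+O(|x|^{-7/2}).
\]
Since $n\geq3$, the bracket is at most $-\lambda/4$. So, for every large $R$, the
sequence $\varphi(M_{jm})$ is a supermartingale while $|M_{jm}|>R$. By optional
stopping, once $|M_{jm}|\geq R'>R$, the probability that this sequence ever
returns to the ball of radius $R$ is at most $(R/R')^{1/2}$.

On the other hand, $M_{jm}$ leaves every ball almost surely, because its
increments are bounded and their variances are bounded below. Letting
$R'\to\infty$, we conclude that $|M_k|\to\infty$ almost surely.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{The standard simplex of dimension four}\label{ss:simplex}

The facets of $\Delta$ are a regular tetrahedron of side $\sqrt2$ and four corner
tetrahedra $\conv\{0,e_i,e_j,e_k\}$.

Cut each unit cube of $\Z^3$ into the regular tetrahedron spanned by its vertices
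of even coordinate sum and the four remaining corners. In the resulting tiling of
$\R^3$, a regular tetrahedron meets a corner across each face. A corner meets a
regular tetrahedron across its equilateral face, and its own mirror image across
each of the other three. These are exactly the adjacencies of the facets of
$\Delta$. Thus, if the initial footprint is a tile, so are all the others, and
$\Tr(\Delta)\subset\Z^3$.

\subsection{A bipyramid of dimension five}\label{ss:bip}

Any two adjacent facets of $B$ are exchanged by a reflection that fixes their
common ridge. It is a transposition of two coordinates, or the reflection in the
hyperplane $x_1+\dots+x_5=1$, which exchanges $0$ and $\frac25\one$.

So each roll replaces the footprint by its mirror image in one of its facets. The
footprints are therefore the images of $\Delta$ under the group generated by the
reflections in its facets. This group is discrete by (C), and hence $\Tr(B)$ is
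discrete.

\subsection{Prisms}\label{ss:prisms}

Let $P=Q\times[0,t]$, with $Q\subset\R^n$. For an outer unit normal $u$ of $Q$,
let $s_u$ be the reflection in $u^\perp$. For adjacent normals $u,u'$, let
$\rho_{uu'}$ be the plane rotation that takes $u'$ to $u$. Suppose that all these
maps lie in a finite group $W\subset O(n)$.

For each facet $F$ of $P$ we define a linear isometry $\iota_F$ from its direction
space to $\R^n$. For the two bases it is the identity. For the lateral facet with
normal $u$, it is the identity on $u^\perp$ and it takes $e_d$ to $u$. Under these
identifications, the linear part of $\tau_{FF'}$ is:
\begin{itemize}
\item[-] the identity, between the lower base and a lateral facet;
\item[-] $s_u$, between the upper base and a lateral facet;
\item[-] $\rho_{uu'}$, between two lateral facets.
\end{itemize}
Consequently $\Lambda\subset W$, and every edge vector of a footprint is the image
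under $W$ of an edge vector of $Q$ or of some $\pm tu$. If these finitely many
vectors are rational, then $\Tr(P)$ lies in a translate of a lattice.

Note that, if the angle $\theta$ between $u$ and $u'$ is the angle of a rotation
of odd order, then $\rho_{uu'}$ is a power of $s_us_{u'}$, which rotates through
$2\theta$.

\subsubsection{Boxes}
We may take for $W$ the group of signed permutation matrices. If the sides are
integers, all the vectors above are integral.

\subsubsection{The prisms over $\Theta$}
The normals of $\Theta$ are $(0,-1,\pm1)/\sqrt2$ and $(\pm1,1,0)/\sqrt2$. The
reflections $s_u$ are signed permutations. Each $\rho_{uu'}$ has order $3$ or is a
quarter-turn about a coordinate axis. So the signed permutations serve again as
$W$, and the vectors $tu$ are rational when $t\in\sqrt2\,\Q$.

\subsubsection{The prisms over $\Delta$}
The normals of $\Delta$ are $-e_1,\dots,-e_4$ and $\frac12\one$, which are short
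roots of $F_4$. Each $\rho_{uu'}$ has order $3$ or is a quarter-turn of a
coordinate plane. So we may take for $W$ the Weyl group of $F_4$, which consists
of rational matrices. The vectors $tu$ are rational when $t\in\Q$.

\subsubsection{A prism with icosahedral holonomy}
Let $\phi$ be the golden ratio. Let $Q$ be a tetrahedron whose outer normals are
$\frac12(\phi,1,\phi^{-1})$ and its images under the changes of two signs. These
normals are roots of $H_3$, and the angles between them are $2\pi/5$, $2\pi/3$ and
$4\pi/5$. All the rotations $\rho_{uu'}$ have odd order, so they lie in the
reflection group of type $H_3$.

Thus, $Q\times[0,t]$ reaches only finitely many orientations. By Theorem
\ref{t:trace}, its trace is nevertheless dense for every $t$. In particular, the
finite set of fans in Theorem \ref{t:control} is larger than the one given by
Proposition \ref{p:oct}.

\section{Conclusions and Future Work}

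We have determined the convex polytopes with non-dense trace in every dimension
$d\geq4$, and the controllable ones in every dimension $d\geq6$. The examples show
that $6$ is the first dimension in which boxes are the only exceptions, for either
problem. The proofs reduce both questions to the three-dimensional cells of the
normal fan, of which only finitely many have finite holonomy.

Several problems remain:
\begin{itemize}
\item[-] to list the finitely many normal fans in dimensions $4$ and $5$ that
contain an icosahedral cell and are not controllable;
\item[-] to estimate the number of rolls needed to approach a given position
within a given error;
\item[-] to treat non-convex polyhedral hypersurfaces, where the angle defects may
be negative and the degree bound of Lemma \ref{l:cover} is lost.
\end{itemize}

\end{document}
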